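\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor={red!60!black},citecolor={green!60!black}]{hyperref}

\let\setminus=\smallsetminus
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\iecon}{infi\-nite\-ly edge-con\-nec\-ted}
\newcommand{\TTT}{T_{\aleph_0}\!\ast t}
\newcommand{\KK}{K^{\aleph_0}}
\newcommand{\hFG}{\breve{F}}
\newcommand{\cone}[1]{\lfloor #1\rfloor}
\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
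\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Farey graph is one of four unavoidable tight minors]{The Farey graph is one of four unavoidable\\ tight minors of infinitely edge-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find four \iecon\ graphs such that every \iecon\ graph contains one of them as a minor with finite branch sets. If the minors must also be induced, then six graphs are needed and suffice. Both lists are unique up to equivalence, and in both the Farey graph is the only member without infinitely many independent paths between two vertices.
\end{abstract}

\maketitle

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.9,
  v/.style={circle,fill,inner sep=1.2pt},
  a/.style={->,thick,blue}]
\begin{scope}
\node[v,label=above:$x$] (x) at (0,1) {};
\foreach \i in {0,...,3}{\node[v] (z\i) at (.6*\i,0) {}; \draw (x)--(z\i);}
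\foreach \i/\j in {0/1,1/2,2/3}{\draw[a] (z\i)--(z\j);}
\node at (0,-.35) {$y$}; \node at (2.25,0) {$\cdots$}; \node at (1,-1.9) {fan};
\end{scope}
\begin{scope}[xshift=3.2cm]
\node[v,label=above:$x$] (x) at (0,1) {};
\node[v,label=below:$y$] (y) at (0,-1) {}; \draw (x)--(y);
\foreach \i in {1,2,3}{\node[v] (z\i) at (.6*\i,0) {}; \draw (x)--(z\i)--(y);}
\foreach \i/\j in {1/2,2/3}{\draw[a] (z\i)--(z\j);}
\node at (2.25,0) {$\cdots$}; \node at (1,-1.9) {double fan};
\end{scope}
\begin{scope}[xshift=6.4cm]
\node[v,label=above:$x$] (x) at (0,1) {};
\node[v,label=below:$y$] (y) at (0,-1) {}; \draw (x)--(y);
\foreach \i in {1,2,3}{\node[v] (z\i) at (.6*\i,0) {}; \draw (x)--(z\i); \draw[a] (y)--(z\i);}
\node at (2.25,0) {$\cdots$}; \node at (1,-1.9) {book};
\end{scope}
\begin{scope}[xshift=11.4cm]
\node[v,label=above:$x$] (x) at (0,1) {};
\node[v,label=below:$y$] (y) at (0,-1) {}; \draw (x)--(y);
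\foreach \s in {1,-1}{
\foreach \i in {1,2,3}{\node[v] (z\i) at (\s*.5*\i,0) {}; \draw (y)--(z\i);}
\draw (x)--(z1); \draw[a] (z1)--(z2); \draw[a] (z2)--(z3);
\node at (\s*1.9,0) {$\cdots$};}
\node at (0,-1.9) {fanbook};
\end{scope}
\end{tikzpicture}
\caption{The patterns that generate $Q$, $\Delta$, $\Gamma$ and $\Phi$, with their arcs in blue. Two of the infinitely many rays of the fanbook are shown.}
\label{fig:patterns}
\end{figure}

\section{Introduction}

\noindent The Farey graph $F$ can be characterised by its connectivity. Call two vertices \emph{linked} if infinitely many independent paths join them, and call an \iecon\ graph without linked vertices a \emph{$\Pi$-graph}. The Farey graph is a $\Pi$-graph, and Kurkofka~\cite{Char} proved that every $\Pi$-graph contains it as a \emph{tight} minor, that is, as a minor with finite branch sets.

For graphs that may have linked vertices, he proved in~\cite{Typical} that every \iecon\ graph contains $F$ or $\TTT$ as a minor. Here $\TTT$ is the $\aleph_0$-regular tree $T_{\aleph_0}$ together with a vertex $t$ joined to all its nodes. That theorem allows infinite branch sets, and so it does not imply the characterisation of~$F$. It would if the two minors could always be chosen tight, a question which I believe goes back to the outlook of~\cite{Typical}.

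We show that they cannot, and we determine what is true instead. Exactly two further graphs are needed. They are denoted by $\Gamma$ and $\Phi$, and they are built from the book and the fanbook in Figure~\ref{fig:patterns} in the way the halved Farey graph is built from a triangle.

\begin{mainresult}\label{thm:tight}
Every \iecon\ graph contains one of
\[ F,\quad \TTT,\quad \Gamma,\quad \Phi \]
as a tight minor. These four graphs are \iecon, and none of them is a tight minor of another.
\end{mainresult}

We deduce this from a stronger theorem, in which edges may not be deleted. It involves the graph $\Delta$ built from the double fan.

\begin{mainresult}\label{thm:induced}
Every \iecon\ graph contains one of
\[ F,\quad \TTT,\quad \Gamma,\quad \Phi,\quad \Delta,\quad \KK \]
as an induced tight minor. These six graphs are \iecon, and none of them is an induced tight minor of another.
\end{mainresult}

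Both theorems of Kurkofka follow in stronger forms. Every $\Pi$-graph contains the Farey graph even as an induced tight minor (Theorem~\ref{thm:Pi}), and every \iecon\ graph contains $F$, $\TTT$ or $\KK$ as an induced minor (Theorem~\ref{thm:three}). Our proofs use neither of his theorems. Tight minors cannot be replaced with topological minors: Knappe and Kurkofka~\cite{Immersion} showed that no countable list exists for these, while for strong immersions the halved Farey graph alone suffices.

The closest recent work is that of Pitz, Real and Schaut~\cite{PRS}. They prove that for uncountable $\kappa$ every $\kappa$-edge-connected graph has a $T_\kappa\ast t$ minor, and that branch sets of size $\kappa$ may be necessary. Their proof uses the graph $T_\kappa^{\#}$ obtained from $T_\kappa$ by joining every node to its grandchildren. Up to one vertex, our $\Gamma$ is their $T_{\aleph_0}^{\#}$. For finite connectivity, unavoidable tight minors have been studied by Gollin and Heuer~\cite{GollinHeuer}, and unavoidable induced minors by Allred and Ellingham~\cite{AllredEllingham}.

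The graphs on our lists are defined in Section~\ref{sec:prelim}. In Section~\ref{sec:minimal} we show that neither list can be shortened, and we derive the consequences stated above. Section~\ref{sec:strategy} describes how we find the minors, Section~\ref{sec:tools} supplies the tools, and Section~\ref{sec:proof} completes the proofs of Theorems~\ref{thm:tight} and~\ref{thm:induced}.

\section{Preliminaries}\label{sec:prelim}

\noindent For standard terminology see~\cite{Diestel}. Graphs are simple and of any cardinality; loops and parallel edges created by a contraction are discarded. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph, and we identify components with their vertex sets. Two disjoint vertex sets are \emph{adjacent} if an edge joins them. We write $A+v$ for $A\cup\{v\}$, and $N(A)$ for the set of neighbours of $A$ outside~$A$. An edge \emph{leaves} $A$ if it has exactly one end in~$A$. A graph is \emph{\iecon} if it has at least two vertices and every non-empty proper subset of its vertex set is left by infinitely many edges. A ray is \emph{dominated} if some vertex $v$ sends infinitely many paths to it that pairwise meet only in~$v$.

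A \emph{model} of $H$ in $G$ is a family of disjoint connected \emph{branch sets} $V_a\subset V(G)$, one for each vertex $a$ of $H$, such that $V_a$ and $V_b$ are adjacent whenever $ab\in E(H)$. It is \emph{induced} if they are adjacent only then, and \emph{tight} if all the $V_a$ are finite. This defines minors, induced minors, tight minors and induced tight minors. All four relations are transitive. We write $H\le G$ if $H$ is an induced tight minor of~$G$.

\begin{lemma}\label{lem:basic}
Let $G$ be \iecon.
\begin{enumerate}
\item Identifying each of some disjoint finite vertex sets of $G$ to a single vertex yields an \iecon\ graph.
\item If $v$ is a vertex and $A\subset V(G-v)$ is a non-empty set that is left by only finitely many edges of $G-v$, then $G[A+v]$ is \iecon.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The new graph is infinite, each of its cuts arises from a cut of $G$, and each of its edges arises from only finitely many edges of~$G$.

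(ii) Every cut of $G[A+v]$ has a side $B\subset A$. Infinitely many edges of $G$ leave $B$, and those that do not lie in $G[A+v]$ are edges of $G-v$ leaving~$A$.
\end{proof}

A \emph{pattern} is a graph $R$ with a directed \emph{root edge} $(x,y)$ and a set of other directed edges, its \emph{arcs}. An arc $(p,q)$ has \emph{tail} $p$ and \emph{head} $q$. Let $R_0$ consist of the edge $xy$, with $(x,y)$ as its only arc. Obtain $R_{n+1}$ from $R_n$ by gluing a new copy of $R$ onto every arc $(p,q)$ of $R_n$, identifying its root edge with $(p,q)$. The arcs of $R_{n+1}$ are the arcs of the new copies. The graph \emph{generated} by $R$ is the undirected graph $R_\infty:=\bigcup_n R_n$, and its \emph{arcs} are the arcs of all the~$R_n$.

For an arc $e$ of $R_\infty$, let $I_e$ consist of the vertices that were added with the copy glued onto $e$, with the copies glued onto the arcs of that copy, and so on. For all patterns in this paper we have:
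\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The sets $I_e$ for the arcs $e$ of $R_n$ partition $V(R_\infty)\setminus V(R_n)$, and $N(I_e)$ consists of the two ends of~$e$. The subgraph $R_n$ of $R_\infty$ is induced.
\end{enumerate}

The triangle $xyz$ with arcs $(x,z)$ and $(y,z)$ generates the \emph{halved Farey graph}~$\hFG$. Two copies of $\hFG$ that share just their root edge form the \emph{Farey graph}~$F$. We use the familiar facts that $F$ is an outerplanar $\Pi$-graph and that the neighbourhood of each of its vertices induces a double ray. Deleting finitely many vertices from $F$ leaves only finitely many components, since deleting both copies of $\hFG_n$ leaves just one component for each of their arcs.

The following four patterns are shown in Figure~\ref{fig:patterns}. Each contains the root edge $(x,y)$, and $i$ and $n$ range over~$\N$.
\begin{itemize}[label={--}]
\item The \emph{fan} has a ray $z_0z_1\ldots$ with $z_0=y$, and $x$ is joined to all~$z_n$. Its arcs are the $(z_n,z_{n+1})$. It generates~$Q$.
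\item The \emph{double fan} has a ray $z_0z_1\ldots$ avoiding $x$ and $y$, and both $x$ and $y$ are joined to all~$z_n$. Its arcs are the $(z_n,z_{n+1})$. It generates~$\Delta$.
\item The \emph{book} has vertices $z^i$, each joined to $x$ and~$y$. Its arcs are the $(y,z^i)$. It generates~$\Gamma$.
\item The \emph{fanbook} has disjoint rays $z^i_0z^i_1\ldots$ avoiding $x$ and~$y$. The vertex $x$ is joined to all $z^i_0$, and $y$ is joined to all~$z^i_n$. Its arcs are the $(z^i_n,z^i_{n+1})$. It generates~$\Phi$.
\end{itemize}
We write $\Gamma_n$, $\Phi_n$ and $\Delta_n$ for the respective graphs~$R_n$. In each of the four patterns, the heads of the arcs are distinct from each other and from $x$ and~$y$. In the double fan and the fanbook the same holds for the tails. Hence:
\begin{enumerate}[label=(P\arabic*),start=2]
\item\label{P2} Every vertex of $Q$, $\Delta$, $\Gamma$ or $\Phi$ is the head of at most one arc. Every vertex of $\Delta$ or $\Phi$ is also the tail of at most one arc, and the arcs at it are arcs of the first $\Delta_n$ or $\Phi_n$ that contains it.
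\end{enumerate}

\begin{lemma}\label{lem:iec}
The graphs $\TTT$, $\Gamma$, $\Phi$ and $\Delta$ are \iecon.
\end{lemma}

\begin{proof}
In $\TTT$ every node of the tree is linked to~$t$. Now let $R$ be the book, the fanbook or the double fan, and let $D$ be a finite set of edges of~$R_\infty$. For all large $n$, no arc of $R_n$ lies in~$D$. In $R$, the arcs together with any cofinite set of edges form a connected spanning subgraph. So if no arc of $R_{n+1}$ has its ends in distinct components of $R_\infty-D$, then each copy of $R$ glued onto an arc of $R_n$ has all its vertices in one component. By downward induction this holds for all copies, so $R_\infty-D$ is connected.
\end{proof}

\begin{lemma}\label{lem:Q}
We have $F\le Q$, and $Q$ is a tight minor of~$\Delta$.
\end{lemma}

\begin{proof}
The graph $Q$ is the triangle $xyz_1$ with copies of $Q$ glued onto $(x,z_1)$ and $(y,z_1)$. Iterating this, we find $\hFG$ as an induced subgraph of~$Q$. Contracting the root edge of $\hFG$ yields $F$, as in~\cite[Lemma~2.1]{Char}.

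In every copy of the double fan in the construction of $\Delta$, delete the edges $yz_n$ with $n\ge1$ and contract $yz_0$. This turns each copy into a fan, and $\Delta$ into~$Q$. The contracted edges are disjoint by~\ref{P2}, because $z_0$ is not the head of any arc.
\end{proof}

\section{Minimality and variations of the main result}\label{sec:minimal}

\noindent We first prove the incomparability assertions of Theorems~\ref{thm:tight} and~\ref{thm:induced}. They make the two lists unique in the following sense. Suppose that another list of \iecon\ graphs is unavoidable for the same relation. Then each graph $G$ on our list contains a graph $H$ from the other list, which in turn contains a graph $G'$ from ours. Incomparability gives $G=G'$, so $G$ and $H$ contain each other.

\subsection{Minimality}

Each of $F$, $\TTT$, $\Gamma$ and $\Phi$ can be built from $K^2$ by adding one vertex at a time and joining it to the two ends of an existing edge. So these graphs are $2$-connected, and they have no $K^4$ minor since their finite subgraphs have tree-width at most two. Similarly, $\Delta$ can be built by joining each new vertex to an edge or a triangle, so it has no $K^5$ minor.

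\begin{lemma}\label{lem:lift}
If a tight minor $H$ of $G$ contains one of the following, then so does~$G$:
\begin{enumerate}
\item two linked vertices;
\item a vertex linked to infinitely many others;
\item a dominated ray;
\item two disjoint cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ and $b$ are linked in $H$, then $G$ contains infinitely many $V_a$--$V_b$ paths with disjoint non-empty interiors. Infinitely many of them have the same ends, as $V_a$ and $V_b$ are finite. This gives (i), and (ii) follows since $V_a$ is finite. If $a$ dominates a ray of $H$, we may assume that the ray avoids~$a$. Then some ray of $G$ runs through its branch sets in order, and $V_a$ sends infinitely many paths to this ray that are disjoint outside~$V_a$. Infinitely many of them start in the same vertex, giving~(iii). Finally, (iv) holds for all minors.
\end{proof}

\begin{lemma}\label{lem:sep}
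Consider a tight model of a $2$-connected graph $H$ in $\Phi$ or $\Delta$, and let $M$ be the union of its branch sets. Let $e=(p,q)$ be an arc such that $M\cap I_e$ and $M\setminus I_e$ are infinite. Then $p\in V_a$ and $q\in V_b$ for distinct vertices $a,b$ of $H$, and the set $B:=\{\,c\mid V_c\subset I_e\,\}$ satisfies $N_H(B)=\{a,b\}$.
\end{lemma}

\begin{proof}
By~\ref{P1}, a branch set avoiding $p$ and $q$ either lies in $I_e$, or is disjoint from $I_e$ and not adjacent to it. Both kinds occur, as branch sets are finite. So $N_H(B)$ separates $H$ and hence has at least two elements. The branch set of each of them contains $p$ or~$q$.
\end{proof}

\begin{lemma}\label{lem:FnotinPhi}
The Farey graph is not a tight minor of~$\Phi$.
\end{lemma}

\begin{proof}
We begin with a property of~$\Phi$.
\begin{enumerate}[label=(\arabic*)]
\item\label{nocross} \emph{If $e=(p,q)$ and $e'=(p',q')$ are arcs with $p',q'\in I_e$, then there are no disjoint connected sets $X\supset\{p,q'\}$ and $Y\supset\{q,p'\}$.}
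\end{enumerate}
Suppose there are. Keeping $e'$, $X$ and $Y$ fixed, choose such an $e$ as an arc of $\Phi_n$ with $n$ maximal. The copy of the fanbook glued onto $e$ has an arc $f=(z^i_k,z^i_{k+1})$ such that $f=e'$ or $p',q'\in I_f$. By~\ref{P1}, each of $X$ and $Y$ contains an end of~$f$. Since $z^i_k$ separates $p$ from $z^i_{k+1}$ in $\Phi-q$, we have $z^i_k\in X$, and hence $z^i_{k+1}\in Y$. So $f\neq e'$, and $f$ contradicts the maximality of~$n$. This proves~\ref{nocross}.

Now suppose that $F$ has a tight model in $\Phi$, and let $M$ be the union of its branch sets. Deleting finitely many vertices from $\Phi[M]$ leaves only finitely many components, as this is true for~$F$. For every arc $e=(p,q)$, the neighbours of $p$ in $I_e$ lie in distinct components of $\Phi-p-q$. Therefore:
\begin{enumerate}[label=(\arabic*),start=2]
\item\label{tailfinite} \emph{The tail of any arc $e$ has only finitely many neighbours in $M\cap I_e$.}
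\end{enumerate}
Call a vertex of $M$ \emph{big} if it has infinitely many neighbours in~$M$. Every branch set contains a big vertex. A vertex has at most three neighbours in the first $\Phi_n$ containing it, and its other neighbours lie in the sets $I_e$ for the arcs $e$ at it. So by \ref{P2} and~\ref{tailfinite}, every big vertex is the head of an arc $e$ for which $M\cap I_e$ is infinite.

Pick two big vertices $q$ and $r$, named so that $r$ lies in the first $\Phi_n$ containing $q$, and let $e=(p,q)$ be the arc with head~$q$. Then $r\notin I_e+q$, so $r$ has only finitely many neighbours in $M\cap I_e$ by \ref{P1} and~\ref{tailfinite}. Thus $M\setminus I_e$ is infinite as well. Let $a$, $b$ and $B$ be given by Lemma~\ref{lem:sep}.

The vertex $a$ has a neighbour in~$B$. As $N_F(a)$ induces a double ray, this neighbour starts a ray in $N_F(a)\setminus\{b\}$, and this ray cannot leave~$B$. Hence some $q'\in V_a$ has infinitely many neighbours in $M\cap I_e$. We have $q'\neq q$ since $a\neq b$, and $q'\neq p$ by~\ref{tailfinite}. So $q'\in I_e$. Being big, $q'$ is the head of an arc $e'=(p',q')$ with $M\cap I_{e'}$ infinite, and $I_{e'}+p'\subset I_e$. The set $Y:=M\setminus V_a$ is connected, meets $I_{e'}$ and contains $q\notin I_{e'}$. Since it avoids $q'$, it contains~$p'$. Now $X:=V_a$ and $Y$ contradict~\ref{nocross}.
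\end{proof}

\begin{proposition}\label{prop:four}
None of $F$, $\TTT$, $\Gamma$ and $\Phi$ is a tight minor of another.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:lift} throughout. The Farey graph has no linked vertices, while the other three graphs do. The graph $\TTT$ has no two disjoint cycles, while the other three graphs do.

Next we show that $\Gamma$, unlike the other three graphs, has no dominated ray. If a ray of $\Gamma$ has infinitely many vertices in $\Gamma_n$, then by~\ref{P1} these form a ray in~$\Gamma_n$. As $\Gamma_{n+1}-\Gamma_n$ has no edges, it follows inductively that every $\Gamma_n$ is rayless. So for every $n\ge2$, every ray of $\Gamma$ has a tail in $I_e$ for some arc $e$ of~$\Gamma_n$. Both ends of $e$ lie outside $\Gamma_{n-2}$, so no vertex of $\Gamma_{n-2}$ dominates the ray.

Finally, consider two vertices $u,v$ of $\Phi$ that are not the ends of an arc, named so that $u$ lies in the first $\Phi_n$ containing~$v$. On any $v$--$u$ path of length at least two, let $w$ be the first vertex after $v$ that lies in~$\Phi_n$. By~\ref{P1}, either $w$ is the second vertex of the path or $v,w$ are the ends of an arc. In both cases $w\neq u$, and $w$ is one of the at most three neighbours of $v$ in~$\Phi_n$. So $u$ and $v$ are not linked. By~\ref{P2}, then, every vertex of $\Phi$ is linked to at most two others. But $t$ in $\TTT$ and $y$ in $\Gamma$ are linked to infinitely many vertices, so these graphs are not tight minors of~$\Phi$. Neither is $F$, by Lemma~\ref{lem:FnotinPhi}.
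\end{proof}

\begin{proposition}\label{prop:six}
None of $F$, $\TTT$, $\Gamma$, $\Phi$, $\Delta$ and $\KK$ is an induced tight minor of another.
\end{proposition}

\begin{proof}
All induced minors of $\KK$ are complete, and the other five graphs have no $K^5$ minor. The graph $\Delta$ contains $K^4$, so it is not a minor of any of the first four. By Proposition~\ref{prop:four}, it remains to show that no graph $H$ among the first four has an induced tight model in~$\Delta$. Suppose one does, and let $M$ be the union of the branch sets.

By the \emph{ray of} an arc we mean the ray $z_0z_1\ldots$ of the double fan glued onto it. All but finitely many neighbours of any vertex of $\Delta$ lie on the rays of the at most two arcs at that vertex. Since every branch set contains a vertex with infinitely many neighbours in $M$, there are two arcs $e$ and $f$ whose rays meet $M$ infinitely often. Say $e=(p,q)$ is an arc of $\Delta_n$ and $f$ is an arc of $\Delta_{n'}$ with $n'\le n$. Then the ray of $f$ avoids $I_e$, so Lemma~\ref{lem:sep} gives $p\in V_a$ and $q\in V_b$ with $a\neq b$.

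Let $z_0z_1\ldots$ be the ray of $e$, and choose $m$ so that $V_a\cup V_b$ avoids all $z_j$ with $j\ge m$. Some branch set $V_c$ meets the ray but avoids $z_0,\ldots,z_m$; note that $c\neq a,b$. Let $z_{k+1}\ldots z_\ell$ be a maximal segment of the ray in~$V_c$. If $z_k$ or $z_{\ell+1}$ lay in a branch set $V_d$, then $a,b,c,d$ would span a $K^4$ in $H$, because the model is induced. So $z_k,z_{\ell+1}\notin M$.

Let $J$ be the union of the sets $I_{(z_j,z_{j+1})}$ with $k\le j\le\ell$. Then $N(J)\cap M\subset V_c$. Since $c$ is not a cutvertex of $H$, no branch set other than $V_c$ meets~$J$. The set $A:=J\cup\{z_{k+1},\ldots,z_\ell\}$ has neighbourhood $\{p,q,z_k,z_{\ell+1}\}$. It follows that $V_c=M\cap A$ and that $c$ has no neighbours other than $a$ and~$b$. But all degrees in $H$ are infinite.
\end{proof}

\subsection{Variations of the main result}

The next two results are consequences of Theorem~\ref{thm:induced} and are not used in its proof. The first strengthens the main theorem of~\cite{Char}, and shows that $\Gamma$ is determined by its connectivity too.

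\begin{theorem}\label{thm:Pi}
Every $\Pi$-graph contains the Farey graph as an induced tight minor. Every \iecon\ graph without a dominated ray contains $\Gamma$, which is itself such a graph, as an induced tight minor.
\end{theorem}

\begin{proof}
Of the six graphs in Theorem~\ref{thm:induced}, precisely $F$ has no linked vertices and precisely $\Gamma$ has no dominated ray. Apply Lemma~\ref{lem:lift}.
\end{proof}

The second strengthens the main theorem of~\cite{Typical}.

\begin{theorem}\label{thm:three}
Every \iecon\ graph contains $F$, $\TTT$ or $\KK$ as an induced minor, and none of these is an induced minor of another.
\end{theorem}

\begin{proof}
For the first assertion we show that $\TTT$ is an induced minor of each of $\Gamma$, $\Phi$ and~$\Delta$. For $\Gamma$ we argue as in~\cite{PRS}. Its arcs form a spanning tree rooted in~$x$. The odd levels of this tree induce a copy of $T_{\aleph_0}$ in $\Gamma$, and the even levels form a connected set adjacent to all nodes of this copy.

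In $\Phi$ and $\Delta$ we select arcs recursively, starting with $(x,y)$. In the copy of the pattern glued onto a selected arc we select all arcs $(z^i_0,z^i_1)$ or all arcs $(z_{2i},z_{2i+1})$, respectively. The tails of the selected arcs induce a copy of~$T_{\aleph_0}$. Their heads form a connected set that avoids this copy and is adjacent to all its nodes.

As for the second assertion, $\KK$ is dealt with as in Proposition~\ref{prop:six}. The outerplanar graph $F$ has no minor $\TTT\supset K_{2,3}$, and $\TTT$ has no two disjoint cycles.
\end{proof}

\section{Overall proof strategy}\label{sec:strategy}

\noindent It remains to find one of the six graphs in a given \iecon\ graph~$G$. If $\TTT$ is a tight minor of $G$, then Lemma~\ref{lem:clean} will give $\TTT\le G$ or $\KK\le G$. Otherwise we construct one of $Q$, $\Delta$, $\Gamma$ and $\Phi$ step by step, keeping an \iecon\ graph in reserve on every arc. The idea of such reserves comes from the foresighted halved Farey graphs of~\cite{Char}, and the inflated books below are relatives of the arrow barrages of~\cite{Typical}.

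\begin{definition}
A \emph{piece} is a triple $(G,x,y)$ where $G$ is \iecon\ and $xy$ is an edge of~$G$. Its \emph{reverse} is $(G,y,x)$. For any two graphs with a directed edge each, we write $(H,a,b)\le(G,x,y)$ if $H$ has an induced tight model in $G$ with $x\in V_a$ and $y\in V_b$. The model \emph{fixes} $x$ if $V_a=\{x\}$.

Let $R$ be one of the four patterns in Figure~\ref{fig:patterns}. An \emph{inflation} of $R$, or of some $R_n$, is obtained from it by gluing a piece $(H_e,p,q)$ onto every arc $e=(p,q)$, so that the sets $V(H_e)\setminus\{p,q\}$ are new and pairwise disjoint. A piece $(G,x,y)$ \emph{splits along} $R$ if $(R',x,y)\le(G,x,y)$ for some inflation $R'$ of $R$, where \emph{we require the model to fix $x$ if $R$ is the fan or the book}. We then say that it splits \emph{into} the pieces of~$R'$.
\end{definition}

The central step is Theorem~\ref{thm:split}:

\emph{Every piece without a tight $\TTT$ minor splits along the fan, the double fan or the book.}

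If we can keep splitting along the same pattern $R$, then we obtain $R_\infty$ in the limit. The requirement on $x$ and property~\ref{P2} ensure that every branch set grows at most twice after its creation. However, the available pattern may change from one step to the next. We shall see that only one such change cannot be avoided: a book whose pieces split along the fan. This produces the fanbook, and hence~$\Phi$.

\section{Trees, loose sets and chains}\label{sec:tools}

\noindent We start with two lemmas about $\TTT$. For both, enumerate the nodes of $T_{\aleph_0}$ as $s_0,s_1,\ldots$ so that every $s_n$ with $n\ge1$ has exactly one earlier neighbour.

\begin{lemma}\label{lem:clean}
If $\TTT$ is a tight minor of $G$, then $\TTT\le G$ or $\KK\le G$.
\end{lemma}

\begin{proof}
After contracting the branch sets and deleting all other vertices, we may assume that $G$ consists of a graph $H$ with a spanning tree $T\cong T_{\aleph_0}$ and a vertex joined to all of~$H$. We assume that $\KK\not\le H$ and show that $T_{\aleph_0}\le H$. Root~$T$. The \emph{cone} $\cone{w}$ of a node $w$ consists of $w$ and its descendants.

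We claim that some cone $K$ has the following property: for every $z\in K$, every subcone of $K$ has a subcone that contains no neighbour of~$z$. Suppose not, and start with $K_0:=V(T)$. Given a cone $K_n$, pick $z_n\in K_n$ and a cone $K_n'\subset K_n$ such that $z_n$ has a neighbour in every subcone of~$K_n'$. Let $Y_n\subset K_n$ be a finite connected set that contains $z_n$ and a neighbour of each of $z_0,\ldots,z_{n-1}$, and let $K_{n+1}\subset K_n'$ be a cone avoiding~$Y_n$. Then the sets $Y_n$ witness $\KK\le H$, a contradiction. So $K$ exists, and replacing $H$ with $H[K]$ we may assume that $K=V(T)$.

For every node $w$ fix a non-principal ultrafilter on the set of its children; `almost all' will refer to this ultrafilter. Let $Z_w$ be the set of vertices of $H$ that have a neighbour in $\cone{c}$ for almost all children $c$ of~$w$. These cones are disjoint and connected, so every two vertices of $Z_w$ are linked. If $Z_w$ were infinite, we could greedily find a subdivided $\KK$ in $H$, and assigning each subdivided edge to its later end would give $\KK\le H$. So every $Z_w$ is finite.

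We now choose finite branch sets $V_n$ for the nodes $s_n$, together with vertices $w_n\in V_n$, so that at every stage we have an induced model and $V_j\cap Z_{w_k}=\emptyset$ whenever $j\neq k$. Let $V_0:=\{w_0\}$ be arbitrary. Let $n\ge1$, and let $s_k$ be the earlier neighbour of~$s_n$. The union $Y$ of the sets $V_j$ with $k\neq j<n$ is finite and avoids~$Z_{w_k}$. So for almost all children $c$ of $w_k$, the cone $\cone{c}$ contains no neighbour of a vertex in $Y$ and avoids the finite set $\bigcup_{j<n}(V_j\cup Z_{w_j})$. Fix such a child~$c$. Applying the property of $K$ to each vertex of $V_k$ in turn, we find $w_n\in\cone{c}$ such that $\cone{w_n}$ contains no neighbour of a vertex in~$V_k$.

Let $V_n$ be the vertex set of the path $cTw_n$. It is adjacent to $V_k$ and to no other earlier branch set, and it avoids all $V_j$ and $Z_{w_j}$ with $j<n$. No earlier branch set has a neighbour in $\cone{w_n}$, so none meets~$Z_{w_n}$. This completes the step.
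\end{proof}

If there is no tight $\TTT$ minor, then we can get away from the vertices that are linked to a given vertex:

\begin{lemma}\label{lem:isolate}
Let $G$ be a graph without a tight $\TTT$ minor, let $x$ be a vertex of infinite degree, and let $L$ be the set of vertices linked to~$x$. Then there are a finite set $S\subset V(G-x)$ and an infinite set $U\subset N(x)\setminus S$ such that no component of $G-x-S$ meets both $U$ and~$L$.
\end{lemma}

\begin{proof}
We may assume that $L\neq\emptyset$. Suppose that there are $w\in L$ and a finite set $S'\subset V(G)\setminus\{x,w\}$ such that the component $C$ of $G-x-S'$ containing $w$ meets $L$ only in~$w$. Infinitely many independent $w$--$x$ paths avoid $S'$, so $x$ has infinitely many neighbours in~$C$. Then $S:=S'+w$ and $U:=(N(x)\cap C)\setminus\{w\}$ are as required.

If there are no such $w$ and $S'$, we construct a tight model of $\TTT$ in which $t$ has branch set $\{x\}$ and each $s_n$ has a branch set $V_n$ containing some $w_n\in L$. Pick $w_0\in L$, and let $V_0$ consist of the vertices other than $x$ of some $w_0$--$x$ path. For $n\ge1$ let $s_k$ be the earlier neighbour of $s_n$, and put $Y:=V_0\cup\cdots\cup V_{n-1}$. By assumption, $G-x-(Y\setminus\{w_k\})$ contains a path $P$ from $w_k$ to another vertex $w_n\in L$. Since $w_n\notin Y$ is linked to $x$, some $w_n$--$x$ path $P'$ avoids~$Y$. Put $V_n:=V(P\cup P')\setminus\{w_k,x\}$. The resulting model contradicts our assumption on~$G$.
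\end{proof}

For the rest of this section let $(G,x,y)$ be a piece. Call a connected set $A\subset V(G)\setminus\{x,y\}$ \emph{loose} if only finitely many edges of $G-y$ leave it. Then $A$ contains only finitely many neighbours of $x$, and $G[A+y]$ is \iecon\ by Lemma~\ref{lem:basic}(ii). Loose sets give rise to books:

\begin{lemma}\label{lem:book}
The piece $(G,x,y)$ splits along the book if one of the following holds.
\begin{enumerate}
\item There are pairwise disjoint and non-adjacent connected sets $D_0,D_1,\ldots$ in $G-x-y$, each of which contains a neighbour of $x$ and includes a loose set.
\item Infinitely many neighbours of $x$ lie in loose sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A_i\subset D_i$ be loose. Choose a finite connected set $Z_i\subset D_i$ that contains a neighbour of $x$, all neighbours of $x$ in $A_i$, and a neighbour of $y$ in~$A_i$. Obtain $H_i$ from $G[(A_i\cup Z_i)+y]$ by contracting $Z_i$ to a vertex~$z^i$. Identifying $A_i\cap Z_i$ to a single vertex in $G[A_i+y]$ yields a spanning subgraph of $H_i$, so $(H_i,y,z^i)$ is a piece by Lemma~\ref{lem:basic}(i). The only neighbours of $x$ in $H_i$ are $y$ and $z^i$, and no edges join distinct graphs $H_i-y$. So $x$ and the $H_i$ form an inflation of the book, with a model that is induced and fixes~$x$.

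(ii) We find disjoint loose sets $A_0,A_1,\ldots$ that each contain a neighbour of~$x$. Given $A_0,\ldots,A_{n-1}$, their union $A$ contains only finitely many neighbours of~$x$. So some neighbour $u\notin A$ of $x$ lies in a loose set~$A'$. Let $A_n$ be the component of $G[A'\setminus A]$ containing~$u$. Every edge that leaves $A_n$ leaves $A'$ or $A$, so $A_n$ is loose. Each $A_n$ is adjacent to only finitely many of the others. Hence infinitely many of them are pairwise non-adjacent, and (i) applies.
\end{proof}

When there are few loose sets, we shall use the following chain of separators.

\begin{lemma}\label{lem:chain}
Let $C$ be a component of $G-x-y$ that is adjacent to~$y$. Suppose that in $G[C+x]$ no vertex is linked to $x$, but some $u\in C$ is joined to $x$ by infinitely many edge-disjoint paths. Then $C$ has disjoint subsets $X_0,J_0,X_1,J_1,\ldots$ such that $X_0$ is adjacent to $y$ and the following holds for all $n$ and $m\neq n$:
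\begin{enumerate}
\item $X_n$ is finite, connected and adjacent to $x$;
\item $X_n$ is adjacent to $X_m$ if and only if $|n-m|=1$;
\item $N(J_n)\subset (X_n\cup X_{n+1})+y$;
\item $G[X_n\cup J_n\cup X_{n+1}]$ is connected and contains infinitely many edge-disjoint $X_n$--$X_{n+1}$ paths.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct connected sets $C=C_0\supset C_1\supset\cdots$ and sets $X_n\subset C_n$ satisfying (i), such that $G[C_n+x]$ contains infinitely many edge-disjoint $X_n$--$x$ paths. Let $X_0\subset C$ be a finite connected set containing $u$, a neighbour of $x$ and a neighbour of~$y$.

Given $C_n$ and $X_n$, call an $X_n$--$x$ path in $G[C_n+x]$ \emph{long} if it has an inner vertex. Take a maximal set of long paths with pairwise disjoint interiors. It is finite, because $X_n$ is finite and none of its vertices is linked to $x$ in $G[C+x]$. So the union $S_n$ of these interiors is a finite set that meets every long path. Only finitely many $X_n$--$x$ paths in $G[C_n+x]$ are not long. Hence there is an infinite set $\cP_n$ of edge-disjoint long paths that all contain the same vertex of~$S_n$. Their interiors lie in one component $C_{n+1}$ of $G[C_n\setminus X_n]$. Let $X_{n+1}\subset C_{n+1}$ be a finite connected set that includes $S_n\cap C_{n+1}$ and the interior of one path from~$\cP_n$. Then $X_{n+1}$ is adjacent to $X_n$ and to~$x$. All paths in $\cP_n$ meet $X_{n+1}$, and their final segments are edge-disjoint $X_{n+1}$--$x$ paths in $G[C_{n+1}+x]$. This completes the construction.

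Let $J_n$ be the union of the components of $G[C_{n+1}\setminus X_{n+1}]$ that are adjacent to~$X_n$. Then (iv) holds, as witnessed by the initial segments of the paths in~$\cP_n$.

No component of $G[C_{n+1}\setminus X_{n+1}]$ is adjacent to both $X_n$ and $x$, since this would give a long path avoiding~$S_n$. Thus $J_n$ is not adjacent to~$x$. The component $C_{n+2}$ is adjacent to $x$, so it avoids $J_n$ and is not adjacent to~$X_n$. This shows that all the sets $X_n$ and $J_n$ are disjoint, and it gives~(ii). It also gives $N(C_{n+1})\subset X_n\cup\{x,y\}$, by induction on~$n$. Since $N(J_n)\subset X_{n+1}\cup N(C_{n+1})$ and $x\notin N(J_n)$, we obtain~(iii).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\noindent We first combine the lemmas of the previous section to split a single piece. Then we show how to iterate this.

\begin{theorem}\label{thm:split}
Let $(G,x,y)$ be a piece such that $\TTT$ is not a tight minor of~$G$. Then $(G,x,y)$ splits along the fan, the double fan or the book.
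\end{theorem}

\begin{proof}
We shall only delete vertices and contract finite connected sets that avoid~$x$. So all our models will be induced and tight, and will fix~$x$.

By Lemma~\ref{lem:basic}(ii) we may delete the components of $G-x$ that avoid $y$, and so assume that $G-x$ is connected. Let $S$ and $U$ be given by Lemma~\ref{lem:isolate}. Extend $S+y$ to a finite connected set $W$ in $G-x$, contract $W$ to a vertex that we again call $y$, and replace $U$ with $U\setminus W$. By Lemma~\ref{lem:basic}(i) we still have a piece, which we again call $(G,x,y)$. Now every component $C$ of $G-x-y$ is adjacent to $y$, and if $C$ meets $U$ then no vertex is linked to $x$ in $G[C+x]$.

By Lemma~\ref{lem:book}(ii) we may assume that some $u\in U$ lies in no loose set. Then no finite set of edges separates $u$ from $x$ in $G-y$, since after its deletion the component containing $u$ would be loose. So $G-y$ contains infinitely many edge-disjoint $u$--$x$ paths. These lie in $G[C+x]$, where $C$ is the component of $G-x-y$ containing~$u$. Apply Lemma~\ref{lem:chain} to $C$, and put $D_n:=X_n\cup J_n\cup X_{n+1}$. The sets $D_n$ and $D_m$ are disjoint and non-adjacent whenever $|n-m|\ge3$.

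Delete all vertices outside $\{x,y\}\cup\bigcup_nD_n$, and contract each $X_n$ to a vertex~$z_n$. Call the resulting graph $G'$, and let $B_n$ be its subgraph that arises from~$G[D_n]$. Then:
\begin{itemize}[label={--}]
\item $G'-x-y$ is the ray $z_0z_1\ldots$ with a connected graph $B_n$ glued onto each edge $z_nz_{n+1}$, and the $B_n$ are otherwise disjoint;
\item the neighbours of $x$ are precisely $y,z_0,z_1,\ldots$;
\item $y$ is adjacent to $z_0$.
\end{itemize}
To \emph{suppress} $B_n$ means to delete $B_n-z_n-z_{n+1}$ and contract $z_nz_{n+1}$. Suppressing finitely many $B_n$ and renumbering preserves the three properties.

Suppose that $B_n$ is not \iecon, and delete finitely many edges to disconnect it. These arise from finitely many edges of $G$, so $z_n$ and $z_{n+1}$ remain in the same component by Lemma~\ref{lem:chain}(iv). Any other component is a subset of $J_n$, and is loose in $G$ by Lemma~\ref{lem:chain}(iii). If this happens for infinitely many $n$, then Lemma~\ref{lem:book}(i) applies to suitable sets $D_n$, and we are done. So after suppressing finitely many $B_n$ we may assume that all $B_n$ are \iecon.

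Next, suppose that there are infinitely many $n$ such that $y$ has infinitely many neighbours in~$B_n$. Choose infinitely many of these $n$ that pairwise differ by at least three. For each of them, $G'[V(B_n)+y]$ is \iecon. It remains so when we contract a finite connected set in $B_n$ that contains $z_n$, $z_{n+1}$ and a neighbour of~$y$. Together with $x$, the resulting graphs induce an inflation of the book, and we are done. So after suppressing finitely many more $B_n$ we may assume that $y$ has only finitely many neighbours in each~$B_n$.

In each $B_n$ choose a finite tree that contains the edge $z_nz_{n+1}$ and all neighbours of $y$ in~$B_n$. Contract all its edges except $z_nz_{n+1}$. The sets contracted onto the vertices $z_n$ are finite, and each $B_n$ remains \iecon\ by Lemma~\ref{lem:basic}(i). The three properties still hold, and now every neighbour of $y$ other than $x$ lies on the ray $z_0z_1\ldots$.

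If $y$ has infinitely many neighbours on this ray, suppress every $B_n$ for which $z_{n+1}$ is not one of them. This contracts finite segments of the ray and leaves an inflation of the double fan. Otherwise let $z_m$ be the last neighbour of $y$ on the ray. Suppress $B_0,\ldots,B_{m-1}$, and contract the edge from $y$ to the first vertex of the new ray. This leaves an inflation of the fan.
\end{proof}

In the next two lemmas, $R$ is one of the four patterns in Figure~\ref{fig:patterns}. The first adapts the limit construction of~\cite[Section~6]{Char} to branch sets that may grow after their creation.

\begin{lemma}\label{lem:limit}
Let $\cL$ be a class of pieces such that every member of $\cL$ splits along $R$ into members of~$\cL$. Then $R_\infty\le G$ for all $(G,x,y)\in\cL$.
\end{lemma}

\begin{proof}
We construct inflations $G_n$ of $R_n$ whose pieces lie in $\cL$, starting with $G_0:=G$. Given $G_n$, choose in each of its pieces $H_e$ a model of an inflation $H_e'$ of $R$ that witnesses the assumption on~$\cL$. Replacing every $H_e$ with $H_e'$ yields~$G_{n+1}$.

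The chosen models combine to a model of $G_{n+1}$ in $G_n$: the branch set of $a\in R_n$ is the union of $\{a\}$ with the branch sets of $a$ in the pieces at $a$, and all other branch sets are kept. This model is induced, since every edge of $G_n$ lies in $R_n$ or in some~$H_e$.

The branch set of $a$ in $H_e$ can differ from $\{a\}$ only if $a$ is the head of $e$, or if $a$ is the tail of $e$ and $R$ is the double fan or the fanbook. By~\ref{P2}, for each vertex $a$ of $R_\infty$ there are at most two such arcs $e$ in all of~$R_\infty$. Hence the model of $G_{n+1}$ in $G_n$ is tight, and for all large $n$ it assigns the branch set $\{a\}$ to~$a$.

Composing these models gives induced tight models $(V_a^n)$ of $G_n$ in $G$ such that, for each $a\in R_\infty$, the sets $V^n_a$ are eventually equal to some set~$V_a$. Given distinct $a,b\in R_\infty$, choose $n$ so that $a,b\in R_n$ and $V_a=V_a^n$ and $V_b=V^n_b$. Then $V_a$ and $V_b$ are finite, connected and disjoint, and they are adjacent if and only if $ab\in E(G_n)$. As $R_n$ is an induced subgraph of both $G_n$ and $R_\infty$, this holds if and only if $ab\in E(R_\infty)$.
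\end{proof}

\begin{lemma}\label{lem:subpiece}
Suppose that $(G,x,y)$ splits along $R$, and let $(H,p,q)$ be one of the resulting pieces. Then $(H,p,q)\le(G,x,y)$ or $(H,q,p)\le(G,x,y)$. If $R$ is the fanbook, then $(H,p,q)\le(G,x,y)$.
\end{lemma}

\begin{proof}
The pattern $R$ is $2$-connected, so it contains two disjoint paths from $\{x,y\}$ to $\{p,q\}$. For the arc $(z^i_n,z^i_{n+1})$ of the fanbook we take $xz^i_0\ldots z^i_n$ and $yz^i_{n+1}$. The vertex sets of the two paths and the singletons of $H-p-q$ form an induced tight model of $H$ in the inflation of~$R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
By Lemma~\ref{lem:iec} and Proposition~\ref{prop:six}, it remains to find one of the six graphs in a given \iecon\ graph~$G$. By Lemma~\ref{lem:clean} we may assume that $\TTT$ is not a tight minor of~$G$.

Call a class of pieces \emph{closed} if it is non-empty, closed under reversal and closed downwards under~$\le$. By Lemma~\ref{lem:subpiece}, whenever a member of a closed class splits along a pattern, it splits into members of that class. The class $\cA$ of all pieces $(H,x,y)$ with $H\le G$ is closed, and Theorem~\ref{thm:split} applies to all its members.

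\emph{The double fan.} If every member of $\cA$ splits along the double fan, then $\Delta\le G$ by Lemma~\ref{lem:limit}. So we may assume that the class $\cB$ of those members that do not is non-empty. It is closed, because splitting along the double fan does not require $x$ to be fixed and the double fan is symmetric in $x$ and~$y$.

\emph{The fanbook.} Call a piece \emph{good} if it splits along the fanbook. Again no vertex has to be fixed, so every piece above a good piece with respect to $\le$ is good. Suppose that for every member of $\cB$, it or its reverse is good. If all members of $\cB$ are good, then $\Phi\le G$ by Lemma~\ref{lem:limit}. Otherwise the class $\cL$ of those members of $\cB$ whose reverse is not good is non-empty. Every $(H,x,y)\in\cL$ is good, so it splits along the fanbook into members $(H',p,q)$ of~$\cB$. By Lemma~\ref{lem:subpiece} these satisfy $(H',q,p)\le(H,y,x)$, so their reverses are not good and they lie in~$\cL$. Again, Lemma~\ref{lem:limit} gives $\Phi\le G$.

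We may therefore assume that $\cB$ has a member such that neither it nor its reverse is good. The class $\cC$ of all such members is closed.

\emph{The fan.} If every member of $\cC$ splits along the fan, then $F\le Q\le G$ by Lemmas~\ref{lem:Q} and~\ref{lem:limit}. So we may assume that the class $\cL'$ of those members of $\cC$ that do not is non-empty.

\emph{The book.} Let $(H,x,y)\in\cL'$. It splits along neither the fan nor the double fan. So by Theorem~\ref{thm:split} it splits along the book, into pieces $(H_i,y,z^i)\in\cC$.

Suppose that infinitely many of these split along the fan. In each of the corresponding models, the vertex that is joined to the entire ray has branch set $\{y\}$, and the branch set of the first vertex of the ray contains~$z^i$. The only neighbours of $x$ in $H_i$ are $y$ and~$z^i$. So these models and $\{x\}$ form an induced tight model of an inflation of the fanbook. Thus $(H,x,y)$ is good, although it lies in~$\cC$.

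Hence all but finitely many of the pieces $(H_i,y,z^i)$ lie in~$\cL'$. Deleting $H_i-y$ for the exceptions shows that $(H,x,y)$ splits along the book into members of~$\cL'$. Now Lemma~\ref{lem:limit} gives $\Gamma\le G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The Farey graph is a subgraph of $\KK$, and it is a tight minor of $\Delta$ by Lemma~\ref{lem:Q}. So the theorem follows from Theorem~\ref{thm:induced} and Proposition~\ref{prop:four}.
\end{proof}

\end{document}
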